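\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[The critical dimension for the discrete Riesz transforms]{Sharp $\ell^p$ norms and the critical dimension for the discrete Riesz transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the discrete Riesz transforms $R_{dis}^{(k)}$ on $\Z^d$, whose kernels are $c_dm_k/|m|^{d+1}$ with $c_d=\Gamma(\frac{d+1}2)/\pi^{(d+1)/2}$. Ba\~nuelos, Kim and Kwa\'snicki conjectured that
$$\|R_{dis}^{(k)}\|_{\ell^p(\Z^d)\to\ell^p(\Z^d)}=\cot\Big(\frac{\pi}{2p^*}\Big),\qquad p^*=\max\Big\{p,\frac p{p-1}\Big\},$$
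and Shao, Tang and Xu disproved this for large $d$. We prove that the identity holds for all $1<p<\infty$ if and only if $d\le 11$. In every dimension it holds once $p^*$ exceeds a threshold $p_d$, and $\log p_d\sim\pi c_d$. We also sharpen the known $\ell^p$ and $\ell^{1,\infty}$ asymptotics as $d\to\infty$.
\end{abstract}
\maketitle

\section{Introduction}
For $k=1,\dots,d$, the $k$-th Riesz transform on $\R^d$ is the singular integral
$$R^{(k)}f(x)=\mathrm{p.v.}\,c_d\int_{\R^d}\frac{y_k}{|y|^{d+1}}f(x-y)\,dy,\qquad c_d=\frac{\Gamma(\frac{d+1}2)}{\pi^{(d+1)/2}}.$$
When $d=1$ it is the Hilbert transform $H$. Pichorides \cite{P} and Cole found that the norm of $H$ on $L^p(\R)$, $1<p<\infty$, equals
$$C_p=\cot\Big(\frac{\pi}{2p^*}\Big),\qquad p^*=\max\{p,p/(p-1)\}.$$
By the work of Iwaniec and Martin \cite{IM} (see also \cite{BW}), $R^{(k)}$ has this same norm in every dimension.

Restricting the kernel to the lattice gives the discrete Riesz transforms
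$$R_{dis}^{(k)}f(n)=c_d\sum_{m\in\Z^d\setminus\{0\}}\frac{m_k}{|m|^{d+1}}f(n-m).$$
For $d=1$, Ba\~nuelos and Kwa\'snicki \cite{BK} proved that
\begin{equation}\label{conj}
\|R_{dis}^{(k)}\|_{\ell^p(\Z^d)\to\ell^p(\Z^d)}=C_p .
\end{equation}
Ba\~nuelos, Kim and Kwa\'snicki \cite{BKK} conjectured \eqref{conj} for all $d$. They proved it for two related families of lattice operators, and they showed that
\begin{equation}\label{BKKlower}
\|R_{dis}^{(k)}\|_{\ell^p(\Z^d)\to\ell^p(\Z^d)}\ge C_p\qquad\text{for all $d$ and all $1<p<\infty$.}
\end{equation}

Recently Shao, Tang and Xu \cite{STX} found that the conjecture fails in large dimensions. For fixed $p$ and $d\to\infty$ they obtained
\begin{equation}\label{STX}
\|R_{dis}^{(k)}\|_{\ell^p(\Z^d)\to\ell^p(\Z^d)}=2c_d\Big(1+\frac{(\sqrt2+o(1))d}{2^{d/2}}\Big),
\end{equation}
and they placed the weak type $(1,1)$ norm between $2c_d$ and the right side of \eqref{STX}. Second order transforms were treated in \cite{TX}. The explicit lower bound in \cite{STX} exceeds $C_2=1$ when $d\ge15$. To our knowledge, \eqref{conj} has not been proved in any dimension $d\ge2$.

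In this paper we ask when \eqref{conj} is true. Our main result decides the conjecture in each dimension.

\begin{theorem}\label{main}
Let $d\ge2$ and $k=1,\dots,d$. If $d\le11$, then
$$\|R_{dis}^{(k)}\|_{\ell^p(\Z^d)\to\ell^p(\Z^d)}=\cot\Big(\frac{\pi}{2p^*}\Big)\qquad\text{for all }1<p<\infty.$$
If $d\ge12$, this identity fails at $p=2$.
\end{theorem}

The next result refines \eqref{STX} and makes it uniform in $p$. With $\mathsf K_\nu$ the modified Bessel function of the second kind, put
$$\varepsilon_n=\sum_{l\in\Z^{d-1}\setminus\{0\}}2\pi n|l|\,\mathsf K_1(2\pi n|l|),\qquad E_d=\frac2\pi\sum_{n\ge1}\frac{\varepsilon_n}n,$$
$$M_d(x)=1-2x+\frac2\pi\sum_{n\ge1}\frac{\varepsilon_n}{n}\sin(2\pi nx).$$

\begin{theorem}\label{asym}
For $d\ge2$, $k=1,\dots,d$ and $1<p<\infty$,
\begin{equation}\label{twosided}
\max_{0\le x\le1/2}M_d(x)=\|R_{dis}^{(k)}\|_{\ell^2\to\ell^2}\le\|R_{dis}^{(k)}\|_{\ell^p\to\ell^p}\le C_p+E_d .
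\end{equation}
As $d\to\infty$ we have, uniformly in $p$,
\begin{align}
\|R_{dis}^{(k)}\|_{\ell^p\to\ell^p}&=2c_d\bigg(\sum_{j=0}^3\binom{d-1}j\frac{2^j}{(j+1)^{(d+1)/2}}+O(2^{-d})\bigg)+O(p^*),\label{expansion}\\
\|R_{dis}^{(k)}\|_{\ell^p\to\ell^p}&=(1+o(1))(C_p+2c_d).\label{uniform}
\end{align}
Moreover $\|R_{dis}^{(k)}\|_{\ell^1\to\ell^{1,\infty}}\ge M_d(1/4)$. Together with the upper bound of \cite{STX}, this gives
$$\|R_{dis}^{(k)}\|_{\ell^1\to\ell^{1,\infty}}=2c_d\Big(1+\frac{(\sqrt2+o(1))d}{2^{d/2}}\Big).$$
\end{theorem}

Finally, the conjectured value is the exact norm in every dimension when $p$ is close enough to $1$ or $\infty$. Let $p_d$ be the infimum of those $q\ge2$ for which \eqref{conj} holds whenever $p^*\ge q$.

\begin{theorem}\label{threshold}
For every $d\ge2$ we have $p_d<\infty$, and
$$\log p_d=(\pi+o(1))\,c_d\qquad\text{as }d\to\infty.$$
There is an absolute constant $\beta>0$ such that \eqref{conj} fails whenever $p^*\le\beta e^{\pi c_d}$.
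\end{theorem}

\begin{remark}
For $d\ge12$ and $2<p^*<p_d$ we obtain estimates only, not the exact norm. We also do not prove that \eqref{conj} fails for every $p^*<p_d$.
\end{remark}

Here are the ideas of the proofs. We start, as in \cite{STX}, from an integral of theta functions for the multiplier. Jacobi's triple product turns this integral into a series with positive coefficients in $\sin(2\pi\xi_1)$ and powers of $\cos^2(\pi\xi_i)$, and the exponents can be made to increase along the series. We then construct random nested partitions of the circle, which express such series as averages of triangular truncations. This step uses Rota's dilation \cite{Ro} and the transference between Fourier and Schur multipliers (see \cite{NR}). The sharp Schatten bound for the triangular Hilbert transform is a recent theorem of Long \cite{L}, based on the work of Hein\"avaara \cite{H}; Long applied it to the Riesz--Titchmarsh transform on $\Z$. We include a short proof of the case we need. For Theorem \ref{threshold} we show that the deficit in Pichorides' inequality absorbs the whole discretization error when $p^*$ is large.

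Section 2 contains the expansion of the multiplier and the $\ell^2$ norm. Theorems \ref{main} and \ref{asym} are completed in Section 3, and Theorem \ref{threshold} is proved in Section 4. Four auxiliary lemmas are proved in Section 5.

By symmetry we take $k=1$. We write $R=R_{dis}^{(1)}$, $K$ for its kernel, and $\|R\|_p$ for its $\ell^p$ norm. Since our kernels are real, it is enough to test $\ell^p$ norms on real functions. The constants in $O(\cdot)$ and $\lesssim$ are absolute.

\section{The $\ell^2$ estimate}
We use $\widehat f(\xi)=\sum_mf(m)e^{-2\pi im\cdot\xi}$. Let
$$w(x)=\cos^2(\pi x),\qquad\psi_j(x)=\sin(2\pi x)\,w(x)^j,\qquad w(\xi)^N=\prod_{i=1}^dw(\xi_i)^{N^{(i)}},$$
where $j\ge0$ and $N=(N^{(1)},\dots,N^{(d)})\in\mathbb N_0^d$. Vectors are ordered coordinatewise. Put $\Theta(t,x)=\sum_{n\in\Z}e^{-\pi tn^2}e^{2\pi inx}$ and $\Theta(t)=\Theta(t,0)$. By Poisson summation,
$$W(t):=t^{\frac{d-1}2}\Theta(t)^{d-1}=\Theta(1/t)^{d-1}\ge1.$$
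The formula $\int_0^\infty e^{-a/t-bt}dt=2\sqrt{a/b}\,\mathsf K_1(2\sqrt{ab})$ gives
\begin{equation}\label{eps}
\varepsilon_n=\pi n^2\int_0^\infty(W(t)-1)e^{-\pi tn^2}dt.
\end{equation}
We also have
\begin{equation}\label{gauss}
K(m)=\int_0^\infty t^{\frac{d-1}2}m_1e^{-\pi t|m|^2}dt,\quad\text{hence}\quad\sum_{m'\in\Z^{d-1}}K(n,m')=\frac{1+\varepsilon_n}{\pi n}\quad(n\ge1).
\end{equation}

\begin{lemma}\label{expand}
Let $s_j=\frac1\pi\frac{(2j)!!}{(2j+1)!!}$. There are numbers $r_j\ge0$ and random vectors $N_0\le N_1\le\cdots$ in $\{0\}\times\mathbb N_0^{d-1}$ such that
\begin{equation}\label{series}
\widehat K(\xi)=-i\sum_{j\ge0}(s_j+r_j)\,\psi_j(\xi_1)\,\E\,w(\xi)^{N_j}.
\end{equation}
The kernel of each term is odd in $m_1$ and nonnegative for $m_1>0$, and these kernels sum to $K$ pointwise. If $U_n$ denotes the Chebyshev polynomial of the second kind, then
\begin{equation}\label{generating}
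\sum_{j\ge0}r_jz^j=\frac2\pi\sum_{n\ge1}\frac{\varepsilon_n}nU_{n-1}(2z-1),\qquad0\le z\le4.
\end{equation}
\end{lemma}

\begin{proof}
Jacobi's triple product can be written as
$$\Theta(t,x)=\Theta(t,\tfrac12)\prod_{n\ge1}\big(1+u_n(t)w(x)\big)=:\sum_{\nu\ge0}\alpha_\nu(t)w(x)^\nu,\qquad u_n(t)=\sinh^{-2}\frac{(2n-1)\pi t}2.$$
Thus $\alpha_\nu>0$, and $\alpha_{\nu+1}/\alpha_\nu$ is a quotient of consecutive elementary symmetric functions of the $u_n$. By Newton's inequalities such a quotient is nondecreasing in each $u_n$. Therefore
\begin{equation}\label{mlr}
\alpha_{\nu+1}(t)/\alpha_\nu(t)\ \text{ is nonincreasing in }t.
\end{equation}
Differentiation in $x$ gives
\begin{equation}\label{diff}
2\sum_{n\ge1}ne^{-\pi tn^2}\sin(2\pi nx)=\sum_{j\ge0}\frac{j+1}2\alpha_{j+1}(t)\psi_j(x).
\end{equation}
Integrate over $t>\tau$ and let $\tau\to0$. For $0<x<1/2$ the left side tends to $\sum_n\frac2{\pi n}\sin(2\pi nx)=1-2x$. On the other hand, the Taylor series of $\arcsin(c)/\sqrt{1-c^2}$ at $c=\cos\pi x$ shows that
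\begin{equation}\label{saw}
1-2x=\sum_{j\ge0}s_j\psi_j(x),\qquad0<x<1/2.
\end{equation}
Hence $s_j=\frac{j+1}2\int_0^\infty\alpha_{j+1}\,dt$. Define $r_j=\frac{j+1}2\int_0^\infty(W-1)\alpha_{j+1}\,dt$. After division by $\sin2\pi x$, \eqref{diff} is an identity between entire functions of $z=w(x)$. Integrating it against $W-1$ gives \eqref{generating}; the convergence is absolute by Lemma \ref{numerics}.

Let $\tau_j$ have density proportional to $W\alpha_{j+1}$, and let $\mu_t(\nu)=\alpha_\nu(t)/\Theta(t)$, a probability on $\mathbb N_0$. By \eqref{mlr}, $\tau_j$ decreases stochastically in $j$ and $\mu_t$ decreases stochastically in $t$. Take independent uniform variables $V_1,\dots,V_d$ on $(0,1)$. Realize $\tau_j$ as the $V_1$-quantile of its law, and for $i\ge2$ let $N_j^{(i)}$ be the $V_i$-quantile of $\mu_{\tau_j}$. Then $N_j\le N_{j+1}$ and
$$(s_j+r_j)\,\E\,w(\xi)^{N_j}=\frac{j+1}2\int_0^\infty t^{\frac{d-1}2}\alpha_{j+1}(t)\prod_{i\ge2}\Theta(t,\xi_i)\,dt.$$
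The powers of $w$ have even nonnegative kernels, and $\psi_j=-(w^{j+1})'/(\pi(j+1))$. This proves the statement about signs. By \eqref{gauss}, \eqref{diff} and monotone convergence, the kernels sum to $K$. As $K\in\ell^2$, \eqref{series} holds in $L^2(\T^d)$.
\end{proof}

By \eqref{generating} and \eqref{saw}, $\sum_j(s_j+r_j)\psi_j=M_d$ on $(0,1/2)$, where all $\psi_j$ are positive. The series \eqref{series} converges locally uniformly for $\xi_1\notin\Z$. Since $0\le w\le1$, we get $|\widehat K(\xi)|\le M_d(|\xi_1|)$ for $0<|\xi_1|\le1/2$, with equality when $\xi_2=\dots=\xi_d=0$. Consequently
\begin{equation}\label{l2}
\|R\|_2=\max_{0\le x\le1/2}M_d(x).
\end{equation}
Now $M_d(0)=1$ and $M_d'(0)=4\sum_n\varepsilon_n-2$. For $d\ge12$ we have $\varepsilon_1>1/2$ by Lemma \ref{numerics}, so $\|R\|_2>1$. This is the second assertion of Theorem \ref{main}.

\section{The $\ell^p$ and $\ell^{1,\infty}$ estimates}
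Put
$$b_0=2s_0=\frac2\pi,\qquad b_j=s_j\quad(j\ge1).$$
We shall show that a series of the form \eqref{series} has norm at most $C_p$ if its coefficients are dominated by the $b_j$. The doubled first coefficient leaves room for the $r_j$ when $d\le11$.

Suppose that $\mathcal P_1,\mathcal P_2,\dots$ are finite partitions of $\T=\R/\Z$ into arcs of length less than $1/2$, each refining the previous one, and that $\mathcal P_1$ consists of four arcs $I_0,\dots,I_3$ in cyclic order. Set
$$\Sigma_0(x,y)=\sin\frac{\pi(a-b)}2\qquad\text{for }x\in I_a,\ y\in I_b.$$
For $j\ge1$ set $\Sigma_j(x,y)=0$ unless $x,y$ lie in the same arc of $\mathcal P_j$ and in different arcs of $\mathcal P_{j+1}$. In that case let $\Sigma_j(x,y)$ be $1$ if $x$ comes after $y$ in their common arc, and $-1$ otherwise.

\begin{lemma}\label{partitions}
There are random partitions as above such that
$$\E\int_\T\Sigma_j(y+x,y)\,dy=b_j\psi_j(x)\qquad\text{for all }j\ge0\text{ and }|x|<1/2.$$
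\end{lemma}

\begin{proof}
Both sides are odd, so let $0<x<1/2$. We say that a random family of arcs has intensity $\lambda$ if $\E\sum_Ih(|I|)=\int_0^{1/2}h\lambda$ for all $h\ge0$. For a partition with intensity $\lambda$, the set of $y$ such that $y$ and $y+x$ share an arc has expected measure
\begin{equation}\label{same}
\int_x^{1/2}(u-x)\lambda(u)\,du.
\end{equation}
Define $\lambda_j=2\pi^2j(2j+1)s_j\psi_{j-1}>0$ on $(0,1/2)$. We have
$$\psi_j''=2\pi^2\big[j(2j+1)\psi_{j-1}-(j+1)(2j+2)\psi_j\big]$$
and $(2j+3)s_{j+1}=(2j+2)s_j$. Thus $\lambda_j-\lambda_{j+1}=s_j\psi_j''$. Since $\psi_j(1/2)=\psi_j'(1/2)=0$ for $j\ge1$, it follows that
\begin{equation}\label{step}
\int_x^{1/2}(u-x)(\lambda_j-\lambda_{j+1})(u)\,du=s_j\psi_j(x).
\end{equation}
So the assertion for $j\ge1$ holds if every $\mathcal P_j$ has intensity $\lambda_j$.

Let $Y$ have density $\pi\sin2\pi u$ on $(0,1/2)$, and cut $\T$ at $0,\,Y,\,1/2,\,1/2+Y$. This partition $\mathcal P_1$ has intensity $4\pi\sin2\pi u=\lambda_1(u)$, and \eqref{same} equals $\rho(x)=1-2x-\frac1\pi\sin2\pi x$. If $y\in I_b$, then $y+1/2\in I_{b+2}$, so $y+x$ lies in $I_b$, $I_{b+1}$ or $I_{b+2}$ (indices modulo $4$). The first and third cases have expected measures $\rho(x)$ and $\rho(1/2-x)$. The assertion for $j=0$ follows, because
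$$1-\rho(x)-\rho(1/2-x)=\frac2\pi\sin2\pi x.$$

Suppose $\mathcal P_j$ has been constructed. Lemma \ref{split} provides a symmetric integrable $\kappa\ge0$ on $\{a,b>0,\ a+b<1/2\}$ such that
$$\nu(u):=\lambda_j(u)+2\int_0^{1/2-u}\kappa(u,b)\,db=\lambda_{j+1}(u)+\int_0^u\kappa(a,u-a)\,da.$$
Apply the following rule independently to every arc of $\mathcal P_j$, and again to every new piece. An arc of length $u$ is declared final with probability $\lambda_{j+1}(u)/\nu(u)$. It is cut into two arcs of lengths $a$ and $u-a$ with probability density $\kappa(a,u-a)/\nu(u)$.

If one generation has intensity $\lambda$, the next has intensity
$$(\mathcal L\lambda)(a)=2\int_0^{1/2-a}\frac{\lambda(a+b)}{\nu(a+b)}\kappa(a,b)\,db.$$
Since $\nu=\lambda_j+\mathcal L\nu$, induction gives $\sum_{n\ge0}\mathcal L^n\lambda_j\le\nu$. As $\nu$ is integrable, almost surely only finitely many arcs are created. The final arcs therefore form a partition $\mathcal P_{j+1}$, and its intensity $\lambda$ is at most $\lambda_{j+1}$. Its total length is $1$, so $\int u\lambda=1=\int u\lambda_j=\int u\lambda_{j+1}$, where the last equality is \eqref{step} at $x=0$. Hence $\lambda=\lambda_{j+1}$ almost everywhere.
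\end{proof}

\begin{lemma}\label{multiplier}
Let $N_0\le\dots\le N_J$ be vectors in $\mathbb N_0^d$ and let $\sigma_j\in[-1,1]$. For $1<p<\infty$, the multiplier
\begin{equation}\label{mult}
-i\sum_{j=0}^J\sigma_jb_j\psi_j(\xi_1)\,w(\xi)^{N_j}
\end{equation}
has norm at most $C_p$ on $\ell^p(\Z^d)$.
\end{lemma}

\begin{proof}
By duality and interpolation we may assume $1<p<2$, and by convexity $\sigma_j=\pm1$. Choose coordinate vectors $v_1,\dots,v_n$ and integers $n_0\le\dots\le n_J=n$ with $N_j=v_1+\dots+v_{n_j}$. Let $\Omega=\{0,1\}^n$, regarded as a self-dual group, and let $H_j=\{\omega:\omega_1=\dots=\omega_{n_j}=0\}$. These subgroups decrease with $j$.

\emph{Step 1: dilation.} Give $\Omega$ the uniform probability, and define an isometry from $\ell^p(\Z^d)$ into $L^p(\Z^d\times\Omega)$ by $Vf(m,\epsilon)=f(m+\sum_a\epsilon_av_a)$. Its formal adjoint $V^*$ is a contraction. Let $\mathcal E_j$ be the average over $\epsilon_1,\dots,\epsilon_{n_j}$, which has multiplier $\mathbf 1_{H_j}$. Then $V^*\mathcal E_jV$ has multiplier
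$$\prod_{a\le n_j}\Big|\frac{1+e^{2\pi i\xi\cdot v_a}}2\Big|^2=w(\xi)^{N_j}.$$
Also $V$ commutes with translations of $\Z^d$. So the operator \eqref{mult} is $V^*TV$, where $T$ acts in the variables $(m_1,\epsilon)$ with multiplier $-i\mathfrak m$,
$$\mathfrak m(x,\omega)=\sum_{j=0}^J\sigma_jb_j\psi_j(x)\mathbf 1_{H_j}(\omega).$$
It suffices to prove that $\|T\|\le C_p$ on $\ell^p(\Z\times\Omega)$.

\emph{Step 2: two orderings.} Fix a realization of the partitions of Lemma \ref{partitions}. For $z=(x,\omega)$ and $z'=(y,\omega')$ in $X=\T\times\Omega$ let
$$\Sigma(z,z')=\sum_{j=0}^J\sigma_j\Sigma_j(x,y)\mathbf 1_{H_j}(\omega-\omega').$$
If $x\in I_a$, write $a=\ell_0(x)+2\ell(x)$ with $\ell_0,\ell\in\{0,1\}$. For $j\ge1$ let $\ell_j(x)$ be the position of the $\mathcal P_{j+1}$-arc of $x$ inside its $\mathcal P_j$-arc. Number the cosets of $H_j$, and let $h_j(\omega)$ be the number of $\omega+H_j$. Consider the two finitely valued maps
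$$\phi_\pm(z)=(\pm h_0,\ \sigma_0\ell_0,\ \pm\ell,\ \pm h_1,\ \sigma_1\ell_1,\ \pm h_2,\ \sigma_2\ell_2,\ \dots,\ \pm h_J,\ \sigma_J\ell_J).$$
Let $\sgn$ of a vector be the sign of its first nonzero entry, with $\sgn0=0$. Then
\begin{equation}\label{orders}
\Sigma(z,z')=\frac12\sum_\pm(-1)^{\ell(x)}\sgn\big(\phi_\pm(z)-\phi_\pm(z')\big)(-1)^{\ell(y)}.
\end{equation}
Indeed, if there is no difference, or the first difference occurs in an entry marked $\pm$, both sides vanish. It occurs in $\sigma_0\ell_0$ exactly when $\omega-\omega'\in H_0$ and $\Sigma_0(x,y)\ne0$, and then $\Sigma_0(x,y)=(-1)^{\ell(x)+\ell(y)}\sgn(\ell_0(x)-\ell_0(y))$. It occurs in $\sigma_j\ell_j$, $j\ge1$, exactly when $\omega-\omega'\in H_j$ and $\Sigma_j(x,y)\ne0$, and then $\ell(x)=\ell(y)$ and $\Sigma_j(x,y)=\sgn(\ell_j(x)-\ell_j(y))$.

\emph{Step 3: transference.} The characters $\chi_a$, $a\in\Z\times\Omega$, form an orthonormal basis of $L^2(X)$. For real finitely supported $f$, let $A$ and $B$ be the operators on $L^2(X)$ with kernels
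$$A(z,z')=\sum_af(a)\chi_a(z-z'),\qquad B(z,z')=i\Sigma(z,z')A(z,z').$$
Then $A$ is self-adjoint of finite rank, with Schatten norm $\|A\|_{S^p}=\|f\|_{\ell^p}$. Apply Lemma \ref{long} to the level sets of $\phi_\pm$, ordered lexicographically. Since multiplication by $(-1)^\ell$ is unitary, \eqref{orders} gives $\|B\|_{S^p}\le C_p\|f\|_{\ell^p}$. The diagonal of $B$ satisfies the same bound in $\ell^p$. It is given by
$$\langle B\chi_b,\chi_b\rangle=\sum_af(a)\int_Xi\Big(\int_X\Sigma(z'+\zeta,z')\,dz'\Big)\chi_{a-b}(\zeta)\,d\zeta.$$
By Lemma \ref{partitions} the inner integral has expectation $\mathfrak m(\zeta)$, which is odd. Thus $\E\langle B\chi_b,\chi_b\rangle=Tf(b)$, and Minkowski's inequality finishes the proof.
\end{proof}

\subsection{The case $d\le11$}
Lemma \ref{numerics} gives $\varepsilon_n\le0.46\,ne^{-2\pi(n-1)}$. We use \eqref{generating} at $z=1$ and $z=4$, with $U_0=1$, $U_{n-1}(1)=n$ and $U_{n-1}(7)\le14^{n-1}$. This yields
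$$\pi r_0\le2\sum_{n\ge1}\varepsilon_n\le\frac{0.92}{(1-e^{-2\pi})^2}<\frac{14}{15},\qquad
\pi\sum_{j\ge1}(4^j-1)r_j\le0.92\sum_{n\ge2}(14e^{-2\pi})^{n-1}<\frac1{30}.$$
The numbers $\pi(s_{j-1}-s_j)$ start at $1/3$ and have successive ratios $2j/(2j+3)>1/3$. So they are at least $3^{-j}$, and $r_j\le(s_{j-1}-s_j)/30$ for $j\ge1$. With $b_{-1}=0$, we conclude that
$$s_j+r_j=\sigma_j\Big(\frac{29}{30}b_j+\frac1{30}b_{j-1}\Big)\quad\text{for some }\sigma_j\in[0,1],\qquad j\ge0.$$
Let $\mathbf e=(1,0,\dots,0)$. Since $\psi_{j+1}=w\psi_j$, the $J$-th partial sum of \eqref{series} is the expectation of
$$-\frac{29i}{30}\sum_{j=0}^J\sigma_jb_j\psi_j(\xi_1)w(\xi)^{N_j}-\frac i{30}\sum_{j=0}^{J-1}\sigma_{j+1}b_j\psi_j(\xi_1)w(\xi)^{N_{j+1}+\mathbf e}.$$
By Lemma \ref{multiplier} its norm is at most $C_p$. The kernels converge pointwise to $K$, so Fatou's lemma gives $\|R\|_p\le C_p$. In view of \eqref{BKKlower}, Theorem \ref{main} is proved.

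\subsection{The $\ell^p$ case in all dimensions}
By Lemma \ref{multiplier} and Fatou's lemma, the part of \eqref{series} with coefficients $s_j$ has norm at most $C_p$. The kernel of the part with coefficients $r_j$ is odd and nonnegative for $m_1>0$. By \eqref{generating}, its sum over the hyperplane $m_1=n\ge1$ is $\varepsilon_n/(\pi n)$, so its $\ell^1$ norm is $E_d$. Duality and interpolation give $\|R\|_2\le\|R\|_p$. With \eqref{l2}, this proves \eqref{twosided}.

For \eqref{expansion} it is enough to expand $E_d$ and $M_d(1/4)$. By \eqref{eps}, both $E_d$ and $M_d(1/4)-1/2$ have the form
$$2\int_0^\infty(W(t)-1)\sum_{n\ge1}a_nne^{-\pi tn^2}dt,\qquad a_1=1,\quad|a_n|\le1.$$
On $(0,1]$ we have $W-1\le\Theta(1)^{d}e^{\pi-\pi/t}$, and on $[1,\log d]$ we have $W\le(2\log d)^{d/2}$. By Stirling's formula, the range $t\le\log d$ contributes $O(2^{-d}c_d)$. For $t\ge\log d$ put $y=e^{-\pi t}\le d^{-\pi}$. There the term $-1$ contributes $O(1)$, and
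$$W(t)\sum_{n\ge1}a_nny^{n^2}=t^{\frac{d-1}2}\bigg(\sum_{j=0}^32^j\binom{d-1}jy^{j+1}+O(y^4+d^4y^5)\bigg).$$
Extending the integrals of the main terms to $(0,\infty)$ again costs $O(2^{-d}c_d)$. Since $\int_0^\infty t^{(d-1)/2}y^j\,dt=c_dj^{-(d+1)/2}$, both $E_d$ and $M_d(1/4)$ equal
\begin{equation}\label{Ed}
2c_d\bigg(\sum_{j=0}^3\binom{d-1}j\frac{2^j}{(j+1)^{(d+1)/2}}+O(2^{-d})\bigg).
\end{equation}
This proves \eqref{expansion}.

By duality let $p\le2$, and put $q=p^*$. Test $R$ on the indicator of $\{0\}\times[0,L)^{d-1}$ and let $L\to\infty$. By \eqref{gauss}, and because $K(\mathbf e)=c_d$,
\begin{equation}\label{delta}
\|R\|_p^p\ge2\sum_{n\ge1}\Big(\frac{1+\varepsilon_n}{\pi n}\Big)^p\ge2c_d^p+2\pi^{-p}(q-2)\ge2c_d+\frac{2q}\pi-O(1).
\end{equation}
Recall that $C_p\le2q/\pi$. If $q\ge\sqrt{c_d}$, then $(2c_d+2q/\pi)^{1/q}\to1$ as $d\to\infty$, and \eqref{delta} gives the lower bound in \eqref{uniform}. If $q<\sqrt{c_d}$, that bound follows from $\|R\|_p\ge M_d(1/4)$. The upper bound follows from \eqref{twosided} and \eqref{Ed}.

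\subsection{The $\ell^{1,\infty}$ case}
Let $B_L=[0,L)^d\cap\Z^d$, and put
$$f_L(n)=\sqrt2\cos\Big(\frac{\pi n_1}2+\frac\pi4\Big)\mathbf 1_{B_L}(n),\qquad g_L(n)=\sqrt2\sin\Big(\frac{\pi n_1}2+\frac\pi4\Big)\mathbf 1_{B_L}(n).$$
Then $|f_L|=|g_L|=\mathbf 1_{B_L}$. The multiplier is bounded and is continuous at $\pm\mathbf e/4$, so Plancherel's theorem gives $\|Rf_L-M_d(1/4)g_L\|_{\ell^2}^2=o(L^d)$ as $L\to\infty$. Hence for each $\lambda<M_d(1/4)$ we have $|Rf_L|>\lambda$ at $(1-o(1))L^d$ points or more. Thus the weak type norm is at least $M_d(1/4)$, and \eqref{Ed} completes the proof of Theorem \ref{asym}.

\section{The $\ell^p$ estimate for large $p^*$}
In this section we prove Theorem \ref{threshold}. By duality we take $p\le2$, and we write $q=p^*$, $\eta=p-1=1/(q-1)$ and $C=C_p$. Note that $q/2\le C\le2q/\pi$.

\subsection{Lower bound}
We have $C^p\le\frac2\pi q^{1+\eta}=\frac2\pi(q+\log q)+O(1)$. By \eqref{delta},
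$$\|R\|_p^p-C^p\ge2c_d-\frac2\pi\log q-O(1).$$
The right side is positive for $q\le\beta e^{\pi c_d}$, if $\beta$ is a small absolute constant.

\subsection{Upper bound}
Let $Q=[-1/2,1/2)^d$ and let $P(x)=c_d(1+|x|^2)^{-(d+1)/2}$ be the Poisson kernel, so that $R^{(1)}P(x)=x_1P(x)$. Define the odd kernels
$$K_0(m)=\int_Q\int_QR^{(1)}P(m+s-t)\,ds\,dt,\qquad J=K-K_0.$$
For $n\in\Z^d$ and $x\in n+Q$, let $P_m=P_m(x)=\int_{n+m+Q}P(x-y)\,dy$. Then $\sum_mP_m=1$.

\begin{lemma}\label{kernel}
We have $\Lambda:=\|J\|_{\ell^1}\le E_d+O(d^2)$. There is $A=A_d$ with $d\le A\le d^{O(d)}$ such that $|J(m)|\le AP_m(x)$ and $1\le AP_0(x)$ for all $m$ and $x$.
\end{lemma}

\begin{proof}
We split at $|m|=d^2$, as in \cite{STX}. The gradient of $x_1(|x|^2+y^2)^{-(d+1)/2}$ in $\R^{d+1}$ is at most $(d+2)|x|^{-d-1}$. So $|J(m)|\lesssim d^{3/2}c_d|m|^{-d-1}$ for $|m|\ge d^2$. Comparing with an integral, we see that these terms have sum $\lesssim d^{-1/2}c_d|\mathbb S^{d-1}|\lesssim1$. For the remaining terms, \eqref{gauss} gives $\sum|K(m)|\le E_d+O(\log d)$, while $\sum|K_0(m)|\le\int_{|x|\le2d^2}|x_1|P\le2d^2$. The last assertion follows from the above bound on $J$, together with $|J|\le2c_d$, $c_d\gtrsim1$ and $P_m\ge c_d(1+\sqrt d+|m|)^{-d-1}$.
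\end{proof}

Assume from now on that $q\ge12A$. Let $\Phi$ and $L(\tau)$ be as in Lemma \ref{pich}, and put
$$\tau=\frac{4A}q,\qquad\Lambda'=\Lambda^{1/p}A^{1/q}+\frac{4A}q\le2A,\qquad\vartheta=\max\Big\{\frac12,\frac{\Lambda'q^\eta}{L(\tau)}\Big\}.$$
For nonzero real finitely supported $f,g$ define the deficit
$$\mathcal D=C\Big(\frac{\|f\|_{\ell^p}^p}p+\frac{\|g\|_{\ell^q}^q}q\Big)-\langle K_0*f,g\rangle.$$

\begin{lemma}\label{absorb}
We have $\mathcal D\ge0$ and $|\langle J*f,g\rangle|\le\big(\vartheta+O(A^2/q)\big)\mathcal D$.
\end{lemma}

\begin{proof}
Write $a^{\langle r\rangle}=|a|^r\sgn a$, $\varphi=f^{\langle p/2\rangle}$ and $\gamma=g^{\langle q/2\rangle}$. We use the refined Young inequality (cf.\ \cite{KM})
\begin{equation}\label{young}
\frac{|a|^p}p+\frac1q-a\ge\frac1{2q}\big(a^{\langle p/2\rangle}-1\big)^2,\qquad a\in\R.
\end{equation}
It is clear for $a<0$. For $a\ge0$ it follows from $(1-\frac2q)a^p+\frac2qa^{p/2}\ge a$.

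\emph{Step 1: two lower bounds for $\mathcal D$.} Let $F=f(n)$ and $G=g(n)$ on $n+Q$. Then
$$\langle K_0*f,g\rangle=\int R^{(1)}(P*F)\,G=\int R^{(1)}F\cdot(P*G).$$
The first expression and $\|R^{(1)}\|_{L^p\to L^p}=C$ give $\mathcal D\ge\frac Cp\int(P*|F|^p-|P*F|^p)$. Where $P*F(x)\ne0$, apply \eqref{young} to $a=f(n+m)/(P*F)(x)$ and average with weights $P_m$; the case $P*F(x)=0$ is immediate. We obtain
\begin{equation}\label{D1}
\mathcal D\ge\frac14\sum_n\int_{n+Q}\sum_mP_m\big(\varphi(n+m)-(P*F)^{\langle p/2\rangle}(x)\big)^2dx.
\end{equation}

Next put $\bar G=(P*|G|^q)^{1/q}\ge|P*G|$ and
$$D(x)=\inf_{s\ge0}\Big\{\Phi(|F|,s)+C\Big(\frac{s^p}p+\frac{\bar G^q}q-s\bar G\Big)+Cs\big(\bar G-|P*G|\big)\Big\}.$$
Take $s=|H_\theta F|/C$, where $H_\theta$ is the Hilbert transform in the direction $\theta$. Applying \eqref{pichint} on lines gives
$$\int D\le C\Big(\frac{\|f\|_{\ell^p}^p}p+\frac{\|g\|_{\ell^q}^q}q\Big)-\int H_\theta F\cdot(P*G).$$
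By the method of rotations, $R^{(1)}$ is the average of the $H_\theta$ with respect to the probability measure $\pi c_d(\theta_1)_+d\theta$ on $\mathbb S^{d-1}$. Hence
\begin{equation}\label{D2}
\mathcal D\ge\int_{\R^d}D(x)\,dx.
\end{equation}

\emph{Step 2: replacing $f,g$ by $\varphi,\gamma$.} Fix $x\in n+Q$, and put
$$X=\sum_mJ(m)g(n+m),\qquad Y=\sum_mJ(m)\gamma(n+m).$$
We claim that
\begin{equation}\label{pointwise}
\Big|f(n)X-\frac2q\varphi(n)Y\Big|\le\big(\vartheta+O(A/q)\big)D(x).
\end{equation}
Both sides are multiplied by $t$ under $(f,g)\mapsto(t^{1/p}f,\pm t^{1/q}g)$. So we may assume $\bar G(x)=1$ and $P*G(x)=1-\delta/q$ with $0\le\delta\le q$. Let $u=|f(n)|$, $y=u^{p/2}$ and $\delta_1=\min\{\delta,1\}$.

By Lemma \ref{pich} and \eqref{young}, the three terms in the definition of $D$ are at least a constant times $(y-s^{p/2})^2$, at least $\frac14(s^{p/2}-1)^2$, and at least $\frac12s\delta$, respectively. Thus $D\gtrsim(y-1)^2$. Considering $s\le1/2$ and $s>1/2$, we get $D\gtrsim\delta_1$. These two bounds give the first inequality below, and the cases $s\le\tau u$ and $s>\tau u$ give the second:
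\begin{equation}\label{Dlower}
D\gtrsim(y-1)^2+(1+y^2)\delta_1,\qquad D\ge\min\Big\{u^pL(\tau),\ \frac{2Au\delta}q\Big\}.
\end{equation}

Let $\Delta(a)=|a|^q-1-q(a-1)$, so that $\sum_mP_m\Delta(g(n+m))=\delta$. With $b=a^{\langle q/2\rangle}$ we have
$$\Delta(a)-(b-1)^2=2(b-1)-q(a-1).$$
For $a\ge0$ this is nonnegative by Bernoulli's inequality, and for $a<0$ we have $\Delta(a)\ge b^2+1$. In both cases $(b-1)^2\le2\Delta(a)$, and hence $|a-1-\frac2q(b-1)|\le\Delta(a)/q$. Since $\sum_mP_m\gamma(n+m)^2=1$, it follows that
\begin{equation}\label{gamma}
\sum_mP_m(\gamma(n+m)-1)^2\le4\delta_1.
\end{equation}
H\"older's inequality gives $|X|\le\Lambda^{1/p}A^{1/q}$. Using $\sum J=0$ and $|J(m)|\le AP_m$, we get
$$|Y|\le2A\sqrt{\delta_1},\qquad\Big|X-\frac2qY\Big|\le\min\Big\{\frac{A\delta}q,\Lambda'\Big\}.$$
As $u$ lies between $y$ and $y^2$, the left side of \eqref{pointwise} is at most
$$u\min\Big\{\frac{A\delta}q,\Lambda'\Big\}+\frac{4A}qy|y-1|\sqrt{\delta_1}.$$
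The second term is $O(A/q)D$ by \eqref{Dlower}. If $u\le1/q$, then $D\gtrsim1$, and the first term is also $O(A/q)D$. If $u>1/q$, then $u\le q^\eta u^p$, and the first term is at most $\vartheta D$ by \eqref{Dlower}. This proves \eqref{pointwise}. Integrating in $x$ and using \eqref{D2}, we obtain
\begin{equation}\label{replace}
\Big|\langle J*f,g\rangle-\frac2q\langle J*\varphi,\gamma\rangle\Big|\le\big(\vartheta+O(A/q)\big)\mathcal D.
\end{equation}

\emph{Step 3: cancellation.} It remains to show that $|\langle J*\varphi,\gamma\rangle|\lesssim A^2\mathcal D$. In polar coordinates on $\R^2$, let $h=\frac14r^2\sin4\theta$. The form
$$r^2d\theta+dh=\cos2\theta\,(2r^2\cos2\theta\,d\theta+r\sin2\theta\,dr)$$
has size at most $2r|\cos2\theta|\lesssim\big||z_1|-|z_2|\big|$ at $z=(z_1,z_2)$. Integrating it over the segment $[z,z']$ gives
$$|z_1z_2'-z_2z_1'+h(z')-h(z)|\lesssim(|z_1|-|z_2|)^2+|z-z'|^2.$$
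Put $z(n)=(\varphi(n),\gamma(n))$, take $z=z(n)$ and $z'=z(n+m)$, multiply the expression on the left by $J(m)$, and sum over $n,m$. The terms with $h$ cancel. Since $J$ is odd, the other terms add up to $2\langle J*\varphi,\gamma\rangle$. Thus
\begin{equation}\label{area}
|\langle J*\varphi,\gamma\rangle|\lesssim\sum_{n,m}|J(m)|\Big[\big(|\varphi(n)|-|\gamma(n)|\big)^2+|z(n+m)-z(n)|^2\Big].
\end{equation}
By Lemma \ref{kernel}, any real numbers $v_m$ and $c$ satisfy
$$\sum_m|J(m)|\big[(v_m-c)^2+(v_0-c)^2\big]\le2A^2\sum_mP_m(v_m-c)^2.$$
With \eqref{D1}, this shows that the increments of $\varphi$ contribute $O(A^2)\mathcal D$ to \eqref{area}. For the other terms, fix $x\in n+Q$, normalize as in Step 2, and take $v_m=\gamma(n+m)$, $c=1$. By \eqref{gamma} and \eqref{Dlower}, their sum over $m$ is $\lesssim A(y-1)^2+A^2\delta_1\lesssim A^2D(x)$. Now \eqref{D2} gives the required bound, and \eqref{replace} proves the lemma.
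\end{proof}

If the factor $\vartheta+O(A^2/q)$ is at most $1$, then $\langle Rf,g\rangle\le C(\|f\|_{\ell^p}^p/p+\|g\|_{\ell^q}^q/q)$ for all $f,g$. So $\|R\|_p\le C$, and \eqref{conj} follows from \eqref{BKKlower}.

For fixed $d$ and $q\to\infty$, we have $L(\tau)\to\infty$ while $\Lambda'q^\eta$ stays bounded. The factor then tends to $1/2$, so $p_d<\infty$. Finally, fix $\epsilon>0$, and let $d\to\infty$ with $\log q\ge(\pi+\epsilon)c_d$. Then $\log A=o(\log q)$ and $C\tau\ge2A\to\infty$. Uniformly in such $q$, Lemma \ref{kernel} and \eqref{Ed} give
$$L(\tau)=\Big(\frac2\pi+o(1)\Big)\log q,\qquad\Lambda'q^\eta\le(2+o(1))c_d,\qquad A^2/q=o(1).$$
The factor is at most $\max\{\frac12,\frac\pi{\pi+\epsilon}\}+o(1)$. Hence $\log p_d\le(\pi+\epsilon)c_d$ for large $d$, and Theorem \ref{threshold} is proved.

\section{Appendix}
We collect here the auxiliary results used above.

\begin{lemma}\label{numerics}
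We have $\varepsilon_n\le ne^{-2\pi(n-1)}\varepsilon_1$. Moreover $\varepsilon_1<0.46$ for $d\le11$, and $\varepsilon_1>0.5$ for $d\ge12$.
\end{lemma}

\begin{proof}
From $\mathsf K_\nu(z)=\int_0^\infty e^{-z\cosh u}\cosh(\nu u)\,du$ we see that $e^z\mathsf K_1(z)$ decreases, which gives the first claim. We also see that $z\mathsf K_1(z)\ge z\mathsf K_{1/2}(z)=\sqrt{\pi z/2}\,e^{-z}$. Since $\varepsilon_1$ increases with $d$, only $d=11$ and $d=12$ need to be considered.

For $d=12$ we keep the vectors $l\in\{0,\pm1\}^{11}$ with $1\le|l|^2\le6$. Then
$$\varepsilon_1\ge\pi\sum_{j=1}^62^j\binom{11}jj^{1/4}e^{-2\pi\sqrt j}>0.129+0.113+0.102+0.081+0.054+0.030>0.5.$$

Let $d=11$. The function $\Theta(t)^{10}$ is convex in $e^{-\pi t}$, and $\Theta(1)^{10}<1.0865^{10}<1+30e^{-\pi}$. So $\Theta(t)^{10}\le1+30e^{-\pi t}$ for $t\ge1$. By \eqref{eps} and the two formulas for $W$,
$$\varepsilon_1\le30\pi\int_0^1e^{-\pi(t+1/t)}dt+\pi\int_1^\infty(t^5-1)e^{-\pi t}dt+30\pi\int_1^\infty t^5e^{-2\pi t}dt.$$
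With $t=e^{-u}$, the first term is at most
$$30\pi e^{-2\pi}\int_0^\infty e^{-\pi u^2}\Big(1-u+\frac{u^2}2\Big)du=30\pi e^{-2\pi}\Big(\frac12-\frac3{8\pi}\Big)<0.068.$$
The other two terms equal
$$e^{-\pi}\sum_{j=1}^5\frac{5!}{(5-j)!\,\pi^j}<0.311\qquad\text{and}\qquad15e^{-2\pi}\sum_{j=0}^5\frac{5!}{(5-j)!\,(2\pi)^j}<0.074.$$
The total is less than $0.46$.
\end{proof}

\begin{lemma}\label{split}
For $j\ge1$ there is a symmetric integrable $\kappa\ge0$ on $\{a,b>0,\ a+b<1/2\}$ such that
\begin{equation}\label{spliteq}
\psi_j''(u)=\int_0^u\kappa(a,u-a)\,da-2\int_0^{1/2-u}\kappa(u,b)\,db\qquad\text{for a.e. }u\in(0,1/2).
\end{equation}
\end{lemma}

\begin{proof}
Put $\rho=1-4u^2$. We first solve \eqref{spliteq} with $h_n(u)=u\rho^n$, $n\ge3$, in place of $\psi_j$. Define on $\R^2$
$$\kappa_n(a,b)=ab(a+b)\Big(1-\frac{16}3(a^2+ab+b^2)\Big)_+^{n-5/2}.$$
It vanishes for $a+b\ge1/2$, because $a^2+ab+b^2\ge\frac34(a+b)^2$. We have $\kappa_n(u,-u-b)=\kappa_n(u,b)$ and $\kappa_n(u,-a)=-\kappa_n(a,u-a)$. So for $\kappa=\kappa_n$ the right side of \eqref{spliteq} is $-\int_\R\kappa_n(u,b)\,db$. The substitution $b=-\frac u2+\frac14\sqrt{3\rho}\,z$ turns this into
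$$-\frac{\sqrt3}4u\rho^{n-2}\int_{-1}^1\Big(\frac{3\rho}{16}z^2-\frac{u^2}4\Big)(1-z^2)^{n-5/2}dz.$$
The mean of $z^2$ for the weight $(1-z^2)^{n-5/2}$ is $1/(2n-2)$. The last expression is therefore a positive constant times
$$-8nu\rho^{n-2}\big(3\rho-8(n-1)u^2\big)=h_n''(u).$$
Normalize $\kappa_n$ so that the constant is $1$. Integration over $0<u<1/2$ then shows that $\kappa_n$ has mass $h_n'(0)=1$ on the triangle.

By Euler's products, $\psi_j(u)=2\sin(\pi u)\cos^{2j+1}(\pi u)$ is $2\pi u\rho^{2j+1}$ times a convergent product of factors
$$1-4u^2/r^2=(1-r^{-2})+r^{-2}\rho,\qquad r\ge2.$$
This product is entire in $\rho$ with nonnegative coefficients. Hence $\psi_j=\sum_{n\ge3}a_nh_n$ with $a_n\ge0$ and $\sum a_n=2\pi$, and the series can be differentiated termwise. Take $\kappa=\sum a_n\kappa_n$.
\end{proof}

In the last two lemmas $1<p<2$, $\eta=p-1$, $\theta_0=\pi/(2p)$ and $C=C_p=\tan\theta_0$. We use the function
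\begin{equation}\label{G}
\mathcal G(z)=\re\big(|\im z|+i\re z\big)^p=\frac{p\sin(p\pi/2)}\pi\int_0^\infty\log\Big|1-\frac{z^2}{r^2}\Big|\,r^{p-1}dr.
\end{equation}
It is subharmonic, and it is harmonic off the real axis. The next lemma is Pichorides' inequality \cite{P} with a remainder.

\begin{lemma}\label{pich}
Let $\Psi(\theta)=\sin(\eta\theta)/\sin^\eta\theta$ and
$$\Phi(u,s)=\frac Cp\Big(u^p-s^p-\frac{\re(u+iCs)^p}{C^p\Psi(\theta_0)}\Big),\qquad u,s\ge0.$$
Then $\Phi\ge0$. For real $F\in L^p(\R)$ and $s=|HF|/C$,
\begin{equation}\label{pichint}
\int_\R\Phi(|F|,s)\le\frac Cp\int_\R(|F|^p-s^p).
\end{equation}
If $\eta\le1/4$, then $\Phi(u,s)\gtrsim(u^{p/2}-s^{p/2})^2$. If in addition $0<\tau\le1$ and $s\le\tau u$, then
$$\Phi(u,s)\ge u^pL(\tau),\qquad L(\tau):=\frac2\pi\cdot\frac{(1-2\eta)\tau^\eta}{1+(C\tau)^{-2}}\Big(\log\frac1\tau-1\Big).$$
\end{lemma}

\begin{proof}
For $F\in C_c^\infty$, the function $iF-HF$ has a bounded holomorphic extension $Z$ to the upper half-plane, which decays like $1/|z|$. By subharmonicity,
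$$\pi y\,\mathcal G(Z(iy))\le\int_\R\mathcal G(Z(x))\frac{y^2}{x^2+y^2}\,dx.$$
Letting $y\to\infty$ gives $\int\re(|F|+i|HF|)^p\ge0$. This is \eqref{pichint}, and the general case follows by density.

For the pointwise bounds we may take $u=1$, by homogeneity and continuity. We have $\Phi(1,1)=0$ and, with $\theta=\arctan(Cs)$,
$$\partial_s\Phi(1,s)=Cs^\eta\Big(\frac{\Psi(\theta)}{\Psi(\theta_0)}-1\Big).$$
Since $(\log\Psi)'=\eta\cot\eta\theta-\eta\cot\theta>0$, this derivative has the sign of $s-1$. So $\Phi\ge0$.

If $\eta\le1/4$, then $\theta(\log\Psi)'\ge\cos\eta\theta-\eta\ge1-2\eta$. Hence
$$\Big|\frac{\Psi(\theta)}{\Psi(\theta_0)}-1\Big|\ge\Big|\Big(\frac\theta{\theta_0}\Big)^{1-2\eta}-1\Big|\ge\frac2\pi(1-2\eta)|\theta-\theta_0|.$$
As $\theta-\theta_0=\int_1^sC(1+C^2t^2)^{-1}dt$, we get
$$|\partial_s\Phi(1,s)|\ge\frac2\pi\cdot\frac{1-2\eta}{1+(C\tau)^{-2}}\,s^\eta\Big|1-\frac1s\Big|\qquad\text{for }s\ge\tau.$$
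Integration over $[\tau,1]$ gives $\Phi(1,\tau)\ge L(\tau)$, and monotonicity gives the last claim. With $\tau=1/2$ we get $|\partial_s\Phi(1,s)|\gtrsim|\partial_s(s^{p/2}-1)^2|$ for $s\ge1/2$. This proves the quadratic bound for $s\ge1/2$. For $s<1/2$ it follows by monotonicity.
\end{proof}

The final lemma is due to Long \cite{L}, who proved it for all $1<p<\infty$. Like his proof, ours rests on the following theorem of Hein\"avaara \cite{H}: for Hermitian matrices $A,B$ and $p>0$, there is a positive measure $\mu$ on $\R^2$ such that
\begin{equation}\label{hein}
\operatorname{tr}|xA+yB|^p=\int|xa+yb|^p\,d\mu(a,b)\qquad\text{for all }x,y\in\R.
\end{equation}

\begin{lemma}[\cite{L}]\label{long}
Let $1<p<2$, let $A$ be a self-adjoint operator of finite rank, and let $\Pi_1,\dots,\Pi_n$ be orthogonal projections with sum $I$. Then $B=i\sum_{j,l}\sgn(j-l)\Pi_jA\Pi_l$ satisfies $\|B\|_{S^p}\le C_p\|A\|_{S^p}$.
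\end{lemma}

\begin{proof}
Restricting to the span of the ranges of the $\Pi_jA$, we may assume that $A,B$ are Hermitian matrices. For complex $z$ let $\lambda_j(z)$ be the eigenvalues of $zA+B$, and put
$$v(z)=\sum_j\mathcal G(\lambda_j(z))-\|A\|_{S^p}^p\,\mathcal G(z).$$
By \eqref{G}, the sum is an integral of $\log|\det(I-r^{-2}(zA+B)^2)|$ against a positive measure. So $v$ is continuous, and it is subharmonic for $\im z>0$. Since $zA$ is normal, its eigenvalues can be paired with the $\lambda_j(z)$ at distances bounded independently of $z$. Thus $|v(z)|$ is at most a constant times $(1+|z|)^{p-1}$. As $p-1<1$, the function $v$ is majorized by its Poisson integral. For real $x$, \eqref{hein} gives $v(x)=\int[\mathcal G(xa+b)-\mathcal G(xa)]\,d\mu$. The integrand is harmonic in the upper half-plane, where it is $O\big((|a|+|b|)^p(1+|x|)^{p-1}\big)$, so it equals its own Poisson integral. By Fubini's theorem,
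$$v(i)\le\int\big[\mathcal G(b+ia)-|a|^p\big]d\mu,\qquad\text{that is,}\qquad\sum_j\mathcal G(\lambda_j(i))\le\int\re(|a|+i|b|)^p\,d\mu.$$
The matrix $iA+B$ is block triangular with diagonal blocks $i\Pi_jA\Pi_j$. Its eigenvalues are purely imaginary, so the last sum is nonnegative. Integrating $\Phi(|a|,|b|/C)\ge0$ against $\mu$ now gives $\int|b|^pd\mu\le C^p\int|a|^pd\mu$. By \eqref{hein}, this is the assertion.
\end{proof}

\end{document}
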